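# $p$-groups are not determined by cohomology operations of any fixed order

Claude

*Autonomous unpublished manuscript*

## Introduction.

This paper shows that a finite $p$-group cannot be recovered from its cohomology, even when that cohomology carries its products and all cohomology operations up to a prescribed order. Given a prime $p$ and positive integers $n$ and $r$, we construct $r$ pairwise non-isomorphic $p$-groups whose cohomology, with all constant coefficients, is isomorphic in a way that respects every operation of order at most $n$ (Theorem 8). The groups can be chosen to have centres of different orders. They can instead be chosen to have the same character table and power maps.

Already for $n=1$, these groups have isomorphic integral cohomology rings. Their mod-$p$ cohomology rings are also isomorphic, compatibly with the Steenrod operations and the whole Bockstein spectral sequence. Coefficients that are not displayed are the integers.

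Alperin and Atiyah found non-isomorphic groups with isomorphic integral cohomology rings, by an argument that needs two different primes (see [8]). For $p$-groups much less has been known. Yagita [14] gave pairs with isomorphic integral cohomology *groups* for $p\ge5$, and Leary [8] did so for every $p$. The only earlier examples that we know of with isomorphic integral cohomology *rings* are Leary's pairs of $3$-groups [9], whose rings were compared by computing them.

Mod-$p$ cohomology with its Steenrod operations does not separate the cyclic groups of orders $p^2$ and $p^3$, but higher Bocksteins do. Broto and Levi [3] asked whether the Steenrod operations and the Bockstein spectral sequence together determine the homotopy type of the classifying space of a $p$-group. They proved this for some families of $2$-groups, and Díaz, Ruiz and Viruel [5] proved it for a family at each odd prime. Ruiz and Viruel [11] used iterated Massey products to characterise the $2$-groups of maximal class. Our theorem answers the question of Broto and Levi negatively at every prime. It also shows that the answer stays negative when any operations of bounded order are added. Some bound on the order is necessary, as we explain at the end.

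We take from [8] the idea of placing the groups to be compared inside a common group, and of choosing a power of $p$ that exceeds the exponent of the torsion in sight. In [8] the common group is a Lie group, and the comparison is additive. Here we use a tower of finite groups, collapse part of each classifying space, and recover the cohomology of each example, with its operations, from the resulting tower of spaces. None of the cohomology rings has to be computed.

## Methods.

**Notation.** For a group $G$, we take $BG$ to be its nerve, so that subgroups give subcomplexes. For $Q\le G$ we write $H^*(G,Q)$ for $H^*(BG,BQ)$. The set of free homotopy classes of maps from $X$ to $Y$ is $[X,Y]$. Spaces are replaced by CW-approximations when necessary.

A *$0$-stage space* is a contractible space. An *$n$-stage space* is the homotopy fibre of a map from an $(n-1)$-stage space to a product $\prod_{q\ge1}K(R_q,q)$, where the $R_q$ are arbitrary abelian groups. Thus the $1$-stage spaces are the products of Eilenberg–Mac Lane spaces, and an $(n-1)$-stage space is also an $n$-stage space.

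**Definition.** Groups $G$ and $G'$ are *$n$-equivalent* if there are bijections $[BG,Y]\to[BG',Y]$, one for each $n$-stage space $Y$, that are natural for all maps between $n$-stage spaces.

Taking $Y=K(R,q)$ gives bijections $H^q(G;R)\to H^q(G';R)$. For $n\ge1$ they commute with every primary operation in any number of variables, stable or not. This includes sums, cup products, changes of coefficients, Bocksteins, Steenrod operations and Pontryagin powers.

An operation of order $n$ is given, classically, by a universal example. This is an $n$-stage space $Y$ with maps to two $1$-stage spaces $K$ and $K'$. Its value on $u\in[BG,K]$ is the set of elements of $[BG,K']$ obtained from lifts of $u$ to $Y$. An $n$-equivalence preserves all such sets. For instance, it preserves Massey products of length at most $n+1$, because the simplicial set of defining systems for such a product is an $n$-stage space.

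Our criterion for $n$-equivalence is Lemma 4. It rests on three propositions: one about towers of spaces, one about cyclic extensions, and one that passes from mod-$p$ coefficients to arbitrary ones.

Call a map of CW-pairs a *ghost* if it induces zero in cohomology with every abelian group of coefficients. The first proposition is an obstruction argument of a standard kind, similar to Kelly's lemma on composites of chain maps that vanish on homology [7].

**Proposition 1.** *Let $W_{2n}\to\cdots\to W_1\to W_0$ be maps of CW-complexes, each of which is the identity on a common subcomplex $X$. Suppose that every $(W_{j+1},X)\to(W_j,X)$ is a ghost. Then, for each $n$-stage space $Y$, restriction to $X$ gives a bijection*
$$\operatorname{Im}\bigl([W_n,Y]\to[W_{2n},Y]\bigr)\longrightarrow[X,Y].$$

**Proof.** We first prove the following claim. If $(Z_n,A_n)\to\cdots\to(Z_0,A_0)$ are ghosts and $Y$ is an $n$-stage space, then for any map $A_0\to Y$ the composite $A_n\to A_0\to Y$ extends over $Z_n$.

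This is clear for $n=0$. For $n>0$, let $Y$ be the homotopy fibre of $\kappa:Y'\to K=\prod K(R_q,q)$, where $Y'$ is an $(n-1)$-stage space. By induction, the composite $A_{n-1}\to Y\to Y'$ extends to a map $h:Z_{n-1}\to Y'$. The map $A_{n-1}\to Y$ supplies a null-homotopy of $\kappa h$ on $A_{n-1}$. We therefore obtain a based map to $K$ from the mapping cone $Z_{n-1}\cup CA_{n-1}$, whose homotopy class lies in $\prod_qH^q(Z_{n-1},A_{n-1};R_q)$.

This class pulls back to zero on $(Z_n,A_n)$. Hence the pulled-back map on $Z_n\cup CA_n$ extends over the cone $CZ_n$. Together with the pullback of $h$, this extension is a map $Z_n\to Y$ that agrees with the given one on $A_n$. The claim is proved.

Applied to the pairs $(W_j,X)$ for $0\le j\le n$, the claim shows that every map $X\to Y$ extends over $W_n$. This gives surjectivity.

For injectivity, suppose that two maps $W_n\to Y$ are homotopic on $X$. Apply the claim to the pairs
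$$(W_j\times I,\ W_j\times\partial I\cup X\times I),\qquad n\le j\le 2n.$$
The maps between these pairs are ghosts, by the suspension isomorphism. So the two maps become homotopic on $W_{2n}$. ∎

The left side of this bijection depends only on the tower. It does not depend on the subcomplex $X$.

**Notation.** Let $D=\langle c\rangle$ be cyclic of order $p^m$. Let $G$ be a finite group, $Q$ a subgroup, and $\gamma$ an automorphism of $G$ that preserves $Q$ and has order dividing $p^m$. Write $G[\gamma]$ and $Q[\gamma]$ for the semidirect products $G\rtimes D$ and $Q\rtimes D$ in which $c$ acts as $\gamma$. Put
$$\bar H^*(\gamma;R)=H^*\bigl(BG[\gamma],\ BG\cup BQ[\gamma];\ R\bigr).$$
There is a homomorphism $\pi:G[\gamma^p]\to G[\gamma]$ that is the identity on $G$ and sends $c$ to $c^p$. It induces a map $\pi^*:\bar H^*(\gamma;R)\to\bar H^*(\gamma^p;R)$.

**Proposition 2.** *Suppose that $p^e$ annihilates $H^*(G,Q)$, that $\gamma^{p^k}=1$, and that $m>k+2e$.*

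*(a) The groups $H^*(G[\gamma],Q[\gamma])$ and $\bar H^*(\gamma)$ are annihilated by $p^{2e}$.*

*(b) Let $\beta$ be an automorphism of $(G,Q)$ commuting with $\gamma$, extended to $G[\gamma]$ by fixing $c$. If $(\beta-1)^d$ annihilates $H^*(G,Q;\mathbf F_p)$, then $(\beta-1)^{2d}$ annihilates $H^*(G[\gamma],Q[\gamma];\mathbf F_p)$.*

*(c) If $\gamma$ acts trivially on $H^*(G,Q;\mathbf F_p)$, then $\pi^*:\bar H^*(\gamma;\mathbf F_p)\to\bar H^*(\gamma^p;\mathbf F_p)$ is zero.*

**Proof.** Let $M$ be the integral cochain complex of $(BG,BQ)$. It is a complex of finitely generated free abelian groups on which $D$ acts, and we again write $\gamma$ for the action of $c$.

The space $BG[\gamma]$ is the Borel construction $(BG\times ED)/D$. So the Eilenberg–Zilber map gives a natural quasi-isomorphism from the cochains of $(BG[\gamma],BQ[\gamma])$ to the total complex $\operatorname{Hom}_D(F,M)$, where $F$ is the bar resolution of $\mathbf Z$ over $\mathbf ZD$. Restriction to $(BG,BQ)$ corresponds to the projection onto $\operatorname{Hom}_D(F_0,M)=M$. Since $BG\cap BQ[\gamma]=BQ$, the kernel of this projection computes $\bar H^*(\gamma)$.

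The part of $F$ in positive degrees is a free resolution of the augmentation ideal of $\mathbf ZD$. For both cohomology groups we may therefore replace $F$ by the usual periodic resolution. We may also compute $\pi^*$ from any chain map over $c\mapsto c^p$ that fixes the generator in degree zero.

Thus $H^*(G[\gamma],Q[\gamma])$ is the cohomology of the total complex $T$ of
$$M\xrightarrow{\ \gamma-1\ }M\xrightarrow{\ \Sigma\ }M\xrightarrow{\ \gamma-1\ }M\xrightarrow{\ \Sigma\ }\cdots,\qquad \Sigma=\sum_{j=0}^{p^m-1}\gamma^j=p^{m-k}\sum_{j=0}^{p^k-1}\gamma^j.$$
Number the columns from $0$. Then $\bar H^*(\gamma)$ is the cohomology of the subcomplex $\bar T$ formed by the columns with positive index.

Define $T'$ and $\bar T'$ in the same way, but with $\Sigma$ replaced by zero. As $m-k\ge 2e+1$, these agree with $T$ and $\bar T$ modulo $p^{2e+1}$. The complex $T'$ is a direct sum of shifted copies of the two-column complex $M\xrightarrow{\gamma-1}M$. The complex $\bar T'$ is a sum of such copies together with column $1$, which is a shifted copy of $M$.

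(a) The cohomology of the two-column complex is an extension of a subgroup of $H^*(M)$ by a quotient of $H^*(M)$. Hence $p^{2e}$ annihilates $H^*(T')$. The universal coefficient sequence splits, so $p^{2e}$ also annihilates
$$H^*(T'/p^{2e+1})=H^*(T/p^{2e+1}).$$
This group contains $H^*(T)/p^{2e+1}H^*(T)$. It follows that $p^{2e}H^q(T)=p^{2e+1}H^q(T)$ for each $q$. The filtration by columns shows that $H^q(T)$ is a finite $p$-group, so $p^{2e}H^q(T)=0$. The same argument applies to $\bar T$.

(b) We have $T/p=T'/p$, and $\beta$ acts on each column separately. So $H^*(T/p)$ is a sum of $\langle\beta\rangle$-modules, each of which is an extension of a submodule of $H^*(M/p)$ by a quotient of $H^*(M/p)$. This proves (b).

(c) Put $\nu=1+c+\cdots+c^{p-1}$. In $\mathbf ZD$ we have
$$\nu\,(c-1)=c^p-1,\qquad \nu\sum_{j=0}^{p^m-1}c^{pj}=p\sum_{j=0}^{p^m-1}c^j.$$
Hence the periodic resolution has a chain map over $c\mapsto c^p$ that multiplies the generator of degree $2j$ by $p^j$, and the generator of degree $2j+1$ by $p^j\nu$.

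Modulo $p$, the resulting map on $\bar T$ is $1+\gamma+\cdots+\gamma^{p-1}$ on column $1$ and zero on all the other columns. Modulo $p$, column $1$ is a direct summand of both the source and the target. Finally, $1+\gamma+\cdots+\gamma^{p-1}$ acts on $H^*(M/p)$ as multiplication by $p$, which is zero. ∎

**Remark.** The bounds in (a) and (b) do not involve $k$. This allows us to use automorphisms whose order is far greater than the exponent of the relative cohomology.

**Proposition 3.** *Let $C_0\to C_1\to\cdots\to C_{2f}$ be maps of cochain complexes of finitely generated free abelian groups. Suppose that $p^f$ annihilates each $H^*(C_j)$, and that each map is zero on mod-$p$ cohomology. Then $H^*(C_0\otimes R)\to H^*(C_{2f}\otimes R)$ is zero for every abelian group $R$.*

**Proof.** Each map sends $H^*(C_j)$ into the kernel of reduction modulo $p$, which is $pH^*(C_{j+1})$. So both $C_0\to C_f$ and $C_f\to C_{2f}$ are zero on integral cohomology. Now use the natural exact sequence
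$$0\to H^q(C)\otimes R\to H^q(C\otimes R)\to\operatorname{Tor}(H^{q+1}(C),R)\to0.$$
The first of the two maps sends $H^q(C_0\otimes R)$ into $H^q(C_f)\otimes R$, and the second kills this subgroup. ∎

Now let $N$ and $Q$ be finite groups, and let $g$ be an automorphism of $N$ with $g^{p^k}=1$. Let $m\ge k$. For a homomorphism $\chi:Q\to\mathbf Z/p^m$, let $G_\chi$ be the semidirect product $N\rtimes Q$ in which $x\in Q$ acts as $g^{\chi(x)}$. Extend $g$ to an automorphism of $G_\chi$ by letting it fix $Q$ pointwise.

**Lemma 4.** *Let $n,e\ge1$ and $d\ge0$, and suppose that $m>k+2e$. Put $t=d+8ne$. Let $\chi$ and $\psi$ be homomorphisms from $Q$ to $\mathbf Z/p^m$, and put $\chi'=\chi+p^t\psi$. Suppose that, both for $G=G_\chi$ and for $G=G_{\chi'}$,*

*(i) $p^e$ annihilates $H^*(G,Q)$, and*

*(ii) $g^{p^d}$ acts trivially on $H^*(G,Q;\mathbf F_p)$.*

*Then $G_\chi$ and $G_{\chi'}$ are $n$-equivalent.*

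**Proof.** For $d\le s\le t$, let $K_s(\chi)=G_\chi[g^{p^s}]$. This is the group $N\rtimes(Q\times D)$ in which $(x,c^j)$ acts as $g^{\chi(x)+p^sj}$. Define a simplicial set $W_s(\chi)$ by the pushout
$$\begin{array}{ccc}B(Q\times D)&\longrightarrow&BK_s(\chi)\\ \downarrow&&\downarrow\\ BQ&\longrightarrow&W_s(\chi),\end{array}$$
where the left-hand map is the projection. The homomorphisms $\pi$ induce maps $W_{s+1}(\chi)\to W_s(\chi)$.

The subcomplex $BG_\chi$ of $BK_s(\chi)$ meets $B(Q\times D)$ in $BQ$, on which the projection is the identity. So $BG_\chi$ embeds in each $W_s(\chi)$, and the maps of the tower are the identity on it. The simplices of $W_s(\chi)$ outside $BG_\chi$ are exactly the simplices of $BK_s(\chi)$ outside $BG_\chi\cup B(Q\times D)$. Therefore
$$H^*(W_s(\chi),BG_\chi;R)=\bar H^*(g^{p^s};R),$$
and the maps of the tower induce the maps $\pi^*$.

By Proposition 2(a), these groups are annihilated by $p^{2e}$ when $R=\mathbf Z$. By (ii) and Proposition 2(c), each step of the tower is zero on them when $R=\mathbf F_p$. Proposition 3 now shows that any $4e$ consecutive steps form a ghost.

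Apply Proposition 1 to the spaces $W_{d+4ej}(\chi)$ for $0\le j\le2n$. For $n$-stage spaces $Y$, we obtain natural bijections
$$[BG_\chi,Y]\ \cong\ \operatorname{Im}\bigl([W_{d+4ne}(\chi),Y]\to[W_t(\chi),Y]\bigr).$$
The same holds for $\chi'$. It is therefore enough to show that the two towers are isomorphic.

For $d\le s\le t$, consider the automorphism
$$(x,c^j)\longmapsto\bigl(x,\ c^{\,j+p^{t-s}\psi(x)}\bigr)$$
of $Q\times D$. We have
$$\chi(x)+p^s\bigl(j+p^{t-s}\psi(x)\bigr)=\chi'(x)+p^sj.$$
So this automorphism and the identity on $N$ together give an isomorphism $K_s(\chi')\to K_s(\chi)$. These isomorphisms commute with the maps $\pi$ and with the projection $Q\times D\to Q$. Hence they induce an isomorphism from the tower $W_s(\chi')$ to the tower $W_s(\chi)$. ∎

## Examples.

Fix a prime $p$ and an integer $l\ge1$, and put $h=p^l+1$. Let $N$ be the ring
$$N=\mathbf Z[z]/(p^2,\ z^h-p).$$
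Its additive group is $(\mathbf Z/p^2)^h$. It is a local ring with maximal ideal $zN$, and $z^jN$ has order $p^{2h-j}$ for $0\le j\le2h$.

Let $g$ be multiplication by $1+z$. Its order is a power of $p$, say $p^k$. We have $k>l$, because $(1+z)^{p^l}=1+z^{p^l}\ne1$ in $N/pN=\mathbf F_p[z]/(z^h)$.

Let $C=\mathbf Z/p^{k+6}$, and let $\tau$ be multiplication by $1+p^2$ on $C$. For every $p$, including $p=2$, the order of $\tau$ is $p^{k+4}$. Put $m=k+17$, and let $A=\langle a\rangle\times\langle b\rangle$, where $a$ has order $p^m$ and $b$ has order $p^{m+k}$.

Write $V=N\oplus C$. For integers $u$ and $w$, define
$$G(u,w)=V\rtimes A,\qquad a\text{ acting as }(g^u,\tau),\qquad b\text{ acting as }(g^w,\tau).$$
These are metabelian groups of order $p^{2h+4k+40}$.

**Proposition 5.** *Suppose that $u$ is coprime to $p$, and that $u'\equiv u$ and $w'\equiv w$ modulo $p^{64n+2}$. Then $G(u,w)$ and $G(u',w')$ are $n$-equivalent.*

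**Proof.** Let $Q=C\rtimes A$. Then $G=G(u,w)$ is the group $G_\chi$, where $\chi:Q\to\mathbf Z/p^m$ kills $C$, sends $a$ to $u$ and sends $b$ to $w$. The homomorphism for $G(u',w')$ has the form $\chi+p^{64n+2}\psi$. Since $m>k+16$, it suffices to verify (i) and (ii) of Lemma 4 with $e=8$ and $d=2$. The verification uses only that $u$ is coprime to $p$, so it applies to both groups.

By the Künneth theorem, $p^2$ annihilates the reduced cohomology of $N$, and hence also $H^*(V,C)$. The pair $(G,Q)$ is obtained from $(V,C)$ by adjoining first $a$ and then $b$. Each of them acts by an automorphism of order dividing $p^{k+4}$. Moreover
$$m>(k+4)+4,\qquad m+k>(k+4)+8.$$
Two applications of Proposition 2(a) therefore show that $p^8$ annihilates $H^*(G,Q)$. This is (i).

Extend $\tau$ to $G$ by letting it fix $N$ and $A$. It acts trivially on $H^*(C;\mathbf F_p)$, and hence on $H^*(V,C;\mathbf F_p)$. Two applications of Proposition 2(b) show that $(\tau-1)^4$ annihilates $H^*(G,Q;\mathbf F_p)$. As $p^2\ge4$, it follows that $\tau^{p^2}$ acts trivially on this group.

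The automorphism $g^u\tau$ of $G$ is conjugation by $a$. It acts trivially on $H^*(G,Q;\mathbf F_p)$, because $Q$ is a retract of $G$ and so this group embeds in $H^*(G;\mathbf F_p)$. Hence $g^{up^2}$ acts trivially too. Since $u$ is coprime to the order of $g$, this gives (ii). ∎

We shall need the characters of $V\rtimes A$. Write its elements as pairs $(v,x)$. Let $\phi$ be a linear character of $V$, with stabiliser $A_\phi$, and let $\theta$ be a linear character of $A_\phi$. By the method of little groups [12, §8.2], the function
$$(v,x)\longmapsto\begin{cases}\theta(x)\displaystyle\sum_{\phi'\in A\phi}\phi'(v)&\text{if }x\in A_\phi,\\[2pt] 0&\text{otherwise}\end{cases}\tag{$*$}$$
is an irreducible character. Every irreducible character arises in this way, from a unique orbit $A\phi$ and a unique $\theta$.

**Proposition 6.** *For $1\le i\le l$, the groups $G(1,1+p^i)$ have centres of pairwise different orders. Their largest character degrees are pairwise different, and so are their numbers of conjugacy classes.*

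**Proof.** The image $\bar A_i$ of $A$ in $\langle g\rangle\times\langle\tau\rangle$ is generated by $(g,\tau)$ and $(g^{p^i},1)$. It has order $p^{2k+4-i}$, and $\bar A_{i+1}$ is a proper subgroup of $\bar A_i$.

The centre of the group is the product of $V^A$ and the kernel of $A\to\bar A_i$. The first factor is $N^{\langle g\rangle}\oplus C^{\langle\tau\rangle}$ for every $i$, and the second has order $|A|/p^{2k+4-i}$. So the centres have different orders.

A cyclic $p$-group acting faithfully on a set has a free orbit. Applying this to $\langle g\rangle$ and to $\langle\tau\rangle$, we find a character of $V$ with trivial stabiliser in $\langle g\rangle\times\langle\tau\rangle$. By $(*)$, the largest character degree is $|\bar A_i|=p^{2k+4-i}$.

Again by $(*)$, the number of irreducible characters is
$$|A|\sum_\phi|\bar A_i\phi|^{-2},$$
where $\phi$ runs over the linear characters of $V$. When $i$ increases, no orbit grows, and the free orbits shrink. So this number strictly increases with $i$. ∎

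**Proposition 7.** *For $1\le i\le l$, the groups $G(1+p^i,0)$ are pairwise non-isomorphic. They all have the same character table, with the same power maps.*

**Proof.** Consider $G(u,0)$ for any $u$ coprime to $p$. An element $x\in A$ acts on $V$ as $(g_x^u,\tau_x)$, where $g_x\in\langle g\rangle$ and $\tau_x\in\langle\tau\rangle$ do not depend on $u$. The image of $A$ is always the whole of $\langle g\rangle\times\langle\tau\rangle$, so the orbits of $A$ on characters of $V$ do not depend on $u$. Since $g_x^u$ and $g_x$ generate the same cyclic group, the stabilisers $A_\phi$ do not depend on $u$ either.

By $(*)$, the irreducible characters of $G(u,0)$, viewed as functions on the set $V\times A$, are independent of $u$. Hence so are the conjugacy classes.

For $j\ge1$, the $j$th power of $(v,x)$ is
$$\Bigl(\,\sum_{s=0}^{j-1}(g_x^{us},\tau_x^s)\,v,\ \ x^j\Bigr).$$
Conjugating by elements of $N$ shows that its conjugacy class depends on the $N$-component only modulo $(1-g_x^{uj})N=(1-g_x^j)N$. On the quotient $N/(1-g_x^j)N$, the order of $g_x$ is a power of $p$ dividing $j$. Multiplication by $u$ permutes the residues modulo this order, so on the quotient
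$$\sum_{s=0}^{j-1}g_x^{us}=\sum_{s=0}^{j-1}g_x^{s}.$$
Thus the power maps on conjugacy classes are independent of $u$.

Now put $u=1+p^i$ and $G=G(u,0)$. We shall recover $i$ from the isomorphism type of $G$. The derived subgroup is the abelian group $G'=zN\oplus p^2C$, which we write additively. We have $p^2G'=p^4C\cong\mathbf Z/p^{k+2}$.

Let $\Omega$ consist of the elements of $G'$ of order dividing $p^2$. Then $\Omega=zN\oplus p^{k+4}C$. Since $\tau$ fixes $p^{k+4}C$, the characteristic subgroup $L=[\Omega,G]$ is $z^2N$.

Let $S$ be the set of $y\in G$ such that $y^{p^m}\in G'$ and $y$ acts on $p^2G'$ as multiplication by $1+p^2$. It contains $a$. Suppose that $y=(v,a^jb^{j'})$ lies in $S$. The first condition gives $j'\equiv0$ modulo $p^k$. The second gives $j+j'\equiv1$ modulo $p^k$, because $1+p^2$ has order $p^k$ modulo $p^{k+2}$. So every $y\in S$ acts on $L$ as $g^u$.

It follows that the order of
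$$\bigl((y-1)^h-p\bigr)L\qquad(y\in S)$$
depends only on the isomorphism type of $G$. We compute it.

In $N$ we have $pz=z^{h+1}$, and $1<p^i<h$. Hence $(1+z)^{p^i}=1+\epsilon_0z^{p^i}$ for some unit $\epsilon_0$. Therefore
$$(1+z)^u-1=z\,(1+\epsilon_1z^{p^i-1})$$
for some unit $\epsilon_1$. Since $z^h=p$ and $h$ is coprime to $p$, we obtain
$$\bigl((1+z)^u-1\bigr)^h-p=\epsilon_2\,z^{h+p^i-1}$$
for some unit $\epsilon_2$. The subgroup in question is thus $z^{h+p^i+1}N$. Its order is $p^{\,p^l-p^i}$, which determines $i$. ∎

**Theorem 8.** *Let $p$ be a prime, and let $n$ and $r$ be positive integers. There are $r$ finite $p$-groups that are pairwise $n$-equivalent and pairwise non-isomorphic. They may be chosen to satisfy either one of the following conditions.*

*(a) No two of them have the same order of centre, the same largest character degree, or the same number of conjugacy classes.*

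*(b) All of them have the same character table, with the same power maps.*

**Proof.** Take $l=64n+1+r$, and let $i$ run over the $r$ values from $64n+2$ to $l$. For (a), take the groups $G(1,1+p^i)$. For (b), take the groups $G(1+p^i,0)$. In each case Proposition 5 shows that the groups are $n$-equivalent. Propositions 6 and 7 give the remaining assertions. ∎

**Corollary 9.** *For every prime $p$ there are arbitrarily large families of pairwise non-isomorphic $p$-groups with the following properties. Their integral cohomology rings are isomorphic. Their mod-$p$ cohomology rings are isomorphic as algebras over the Steenrod algebra, by isomorphisms that extend to the Bockstein spectral sequences.*

**Proof.** Take $n=1$ in Theorem 8. Products and Steenrod operations are primary operations. So are the three maps in the exact couple that defines the Bockstein spectral sequence. ∎

**Remarks.** No single pair of non-isomorphic $p$-groups is $n$-equivalent for all $n$. To see this, write $G=\gamma_1G\ge\gamma_2G\ge\cdots$ for the lower central series. If $P$ is nilpotent of class at most $n$, then $BP$ is an $n$-stage space, and $[BG,BP]$ is the set of conjugacy classes of homomorphisms $G/\gamma_{n+1}G\to P$. Apply Yoneda's lemma in the category of such groups $P$ and conjugacy classes of homomorphisms. It shows that $n$-equivalent groups $G_1$ and $G_2$ satisfy
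$$G_1/\gamma_{n+1}G_1\cong G_2/\gamma_{n+1}G_2.$$
If both are $p$-groups and $G_1$ has class less than $n$, then $\gamma_nG_2=\gamma_{n+1}G_2$. This subgroup is then trivial, and $G_1\cong G_2$.

So each $p$-group is determined by operations of some finite order, while Theorem 8 says that no one order serves for all $p$-groups. Blanc and Sen [2] construct, in much greater generality, complete invariants from higher operations of all orders. The stable homotopy type of $BG$ also determines the $p$-group $G$, by a theorem of Nishida [10].

Dade [4] gave the first non-isomorphic groups with the same character table and power maps. These data determine the representation ring with its Adams operations. By Atiyah's theorem [1], the classifying spaces of the groups in Theorem 8(b) therefore have isomorphic $K$-theory rings, compatibly with the Adams operations. Thus cohomology and $K$-theory together still fail to determine a $p$-group. In contrast, the groups in Theorem 8(a) have $K$-theories of different ranks.

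We have not tried to make the examples small. Small groups can be studied by machine, as Eick and King [6] do for mod-$p$ cohomology rings, but ours are far beyond that range. A homomorphism between finite $p$-groups that induces an isomorphism on mod-$p$ cohomology is itself an isomorphism [13], so none of our equivalences is induced by a homomorphism. Finally, the groups in each of our families have equal orders. We do not know whether two $p$-groups of different orders can have isomorphic integral cohomology rings.
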